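\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[paperwidth=8.5in,paperheight=11in,total={6.5in,8.5in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\dt}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of the multiplication algorithm]{A short proof of the multiplication algorithm for the\\ skein algebra of the thickened four-holed sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakshi, Mukherjee, Przytycki, Silvero and Wang showed that a product of two multicurves in the Kauffman bracket skein algebra of the four-holed sphere can be computed from products of smaller determinant. We prove their theorem by one short induction on pairs of lattice vectors, using neither intersection numbers nor a closed formula for any family of unbounded determinant. We deduce that multicurves can be multiplied in time polynomial in the number of crossings. We also give a short derivation of the closed formula on which the original proof relies.
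\end{abstract}

\maketitle

\section{Introduction}

Bullock and Przytycki found presentations of the Kauffman bracket skein algebras of several small surfaces, among them the torus and the four-holed sphere $F_{0,4}$ \cite{BP}. On the torus, every product is given by the two-term formula of Frohman and Gelca \cite{FG}. For $F_{0,4}$, Bakshi, Mukherjee, Przytycki, Silvero and Wang proved in 2018 that, apart from a few initial cases, the product of two multicurves can be computed algebraically from products of smaller determinant \cite[Theorems 4.5 and 4.6]{BMPSW}.\footnote{Statement numbers refer to the arXiv version of \cite{BMPSW}.}

Their proof brings the product to the form $(d,n)*(0,k)$ and treats three situations by different means. Disconnected factors are handled by an estimate on geometric intersection numbers. Connected factors with $n>1$ require further such estimates and an inequality for Farey neighbors. The case $n=1$ rests on a closed formula, whose verification fills a long appendix. Bousseau later gave a different algorithm, which also yields positivity of the structure constants and is based on higher genus log Gromov--Witten theory \cite{Bou}. For the one-holed torus, Wang and Wong obtained a polynomial time algorithm from a five-term recursion, again with a closed formula among the base cases \cite{WW}.

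We give a proof that treats all pairs of multicurves together. As in \cite{BMPSW}, one factor is split by the Farey relation of \cite{BP} and the product is reassociated. The simplification comes from two observations. First, the piece that is multiplied last can always be chosen to carry at most half of the determinant, so no exceptional family arises. Second, the recursion supplies the estimate needed for its own termination. Splitting the first factor confines the terms of the product to a strip in $\Z^2$, splitting the second confines them to another strip, and the parallelogram where the strips meet is exactly the required induction hypothesis. The parallelogram bound itself is known: see \cite[Section 5.1]{BP} for tori, and \cite[Lemma 4.3]{BMPSW}, where a case of it is obtained by counting intersections.

Section \ref{prelim} fixes notation. Section \ref{formulas} derives the initial products and states the closed formula. Section \ref{alg} contains the proof of the main theorem and a polynomial bound on the cost of multiplication, for which a quasi-polynomial bound was proposed in \cite[Question 4.11]{BMPSW}. The closed formula is not used in Section \ref{alg}; a short proof of it is in the Appendix.

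\section{Preliminaries}\label{prelim}

\subsection{The skein algebra of a surface}

Let $F$ be an oriented surface. The module $\mathcal S_{2,\infty}(F\times I)$ is spanned over $\Z[A^{\pm1}]$ by isotopy classes of framed links in $F\times I$, subject to two relations: a crossing equals $A$ times its $A$-smoothing plus $A^{-1}$ times its $B$-smoothing, and a trivial circle equals $-A^2-A^{-2}$. The product $L*L'$ stacks $L$ over $L'$. Our formulas pass to any other coefficient ring by specialization. Throughout, $q=A^2$.

\begin{theorem}\cite{Pr}\label{basis}
The isotopy classes of multicurves in $F$ without contractible components, the empty one included, form a basis of $\mathcal S_{2,\infty}(F\times I)$.
\end{theorem}

\subsection{Curves on the four-holed sphere}

We regard the holes as punctures, and $F_{0,4}$ as the quotient of $\mathbb R^2\setminus\Z^2$ by the maps $z\mapsto\pm z+2m$, $m\in\Z^2$. The holes are indexed by $p\in(\Z/2)^2$, and the curve $a_p$ around the hole $p$ is central. Let $K$ be the polynomial ring over $\Z[A^{\pm1}]$ in the four $a_p$.

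If $u\in\Z^2$ is primitive, a line of direction $u$ missing $\Z^2$ projects to a simple closed curve $[u]=[-u]$. It bounds a neighborhood of the image of the segment from any lattice point $p$ to $p+u$. Each isotopy class of nontrivial, nonperipheral simple closed curves arises from exactly one pair $\pm u$, and two disjoint such curves are parallel \cite[Section 2.2.5]{FM}. Put $[mu]=[u]^m$ for $m\ge0$. By Theorem \ref{basis}, the elements $[w]$, $w\in\Z^2/\pm$, form a $K$-basis of the skein algebra. For $w=(d,n)$ we write $[d,n]$; this is the multicurve called $(d,n)$ in \cite{BMPSW}.

Let $\dt{(d_1,n_1)}{(d_2,n_2)}=d_1n_2-d_2n_1$. By the \emph{determinant} of the product $[u]*[v]$ we mean $|\dt uv|$. For primitive $u$, with indices read modulo $2$, set
\[
R_u=a_0a_u+a_pa_{p+u}\quad(p\not\equiv0,u),\qquad
y=\sum_pa_p^2+\prod_pa_p+(q-q^{-1})^2 .
\]

We use two symmetries. A matrix $g\in SL(2,\Z)$ induces an orientation preserving homeomorphism of $F_{0,4}$, and so an algebra automorphism with $[w]\mapsto[gw]$, $a_p\mapsto a_{gp}$, $R_u\mapsto R_{gu}$ and $y\mapsto y$. Reflection of $I$ shows that the expansion of $[v]*[u]$ is the \emph{mirror image} of that of $[u]*[v]$: it is obtained by replacing $A$ with $A^{-1}$ in every coefficient.

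\section{Product-to-sum formulas for some pairs of curves}\label{formulas}

\subsection{The initial products}

If $\dt uv=0$ and the signs are chosen so that $u$ and $v$ are nonnegative multiples of one vector, then $[u]*[v]=[u+v]$. We need two more identities. They go back to \cite{BP}, and we prove them for completeness.

\begin{lemma}\label{initial}
If $\dt ef=\epsilon=\pm1$, then
\begin{equation}\label{one}
[e]*[f]=q^{\epsilon}[e+f]+q^{-\epsilon}[e-f]+R_{e+f}.
\end{equation}
If $\dt ef=1$, then
\begin{equation}\label{two}
[e-f]*[e+f]=q^2[2e]+q^{-2}[2f]+qR_e[e]+q^{-1}R_f[f]+y-2q^2-2q^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
After changing the sign of $f$ if necessary and applying $SL(2,\Z)$, we have $e=(1,0)$ and $f=(0,1)$. In coordinates $(\xi,\eta)$, draw the first product with the lines $\xi\in\frac12+\Z$ and $\eta\in\frac12+\Z$, and the second with the lines $\xi\pm\eta\in\frac12+\Z$. Each diagram has a checkerboard (Tait) graph that is a cycle with holes as vertices. For the first, it is the $2$-cycle formed by the segments from $0$ to $e+f$ and to $e-f$; give these edges the weights $q$ and $q^{-1}$. For the second, it is the boundary of the unit square; give its horizontal edges weight $q$ and its vertical edges weight $q^{-1}$.

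A Kauffman state is a set of edges. It contributes the product of their weights times the boundary of a neighborhood of the spanning subgraph they form. In the $2$-cycle, the single edges give $q[e+f]+q^{-1}[e-f]$, and the empty and full sets together give $R_{e+f}$. In the $4$-cycle, with $\delta=q+q^{-1}$, the contributions are
\[
\begin{array}{c|c|c|c|c|c}
\text{no edge}&\text{one edge}&\text{two opposite}&\text{two adjacent}&\text{three}&\text{four}\\ \hline
\rule{0pt}{12pt}\prod a_p&qR_e[e]+q^{-1}R_f[f]&q^2[2e]+q^{-2}[2f]&\sum a_p^2&-2\delta^2&\delta^2
\end{array}
\]
and their sum is \eqref{two}.
\end{proof}

Primitive vectors $u,v$ with $\dt uv=2$ are congruent modulo $2$, so \eqref{two} computes $[u]*[v]$ with $e=(u+v)/2$ and $f=(v-u)/2$. We call $[u]*[v]$ \emph{initial} if its determinant is $0$, or if $u,v$ are primitive and its determinant is $1$ or $2$. All initial products are now known.

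\subsection{A closed formula}

Let $T_n$ and $S_n$ be the Chebyshev polynomials, which satisfy $h_{n+1}=xh_n-h_{n-1}$ with $T_0=2$, $S_0=1$ and $T_1=S_1=x$. For primitive $u$ and $m\geq 0$, let $[mu]_T=T_m([u])$. We abbreviate
\[
x=[1,0],\quad c_i=[i,1],\quad R=R_{(1,0)},\quad\rho_i=R_{(i,1)},\quad\{m\}=\sum_{j=0}^{m-1}q^{2j}.
\]
Note that $\rho_i$ depends only on the parity of $i$. The next statement is \cite[Theorem 3.6]{BMPSW}, with the indices adjusted to agree with the example $n=7$ worked out there. It is proved in the Appendix.

\begin{theorem}\label{closed}
For $n\ge0$,
\[
c_n*c_0=q^n[n,2]_T+q^{-n}T_n(x)+q\sum_{i=1}^{n-1}\{\min(i,n-i)\}\rho_{n-i}c_i+\sum_{i=0}^{n-1}\alpha_{n-i}\beta_i,
\]
where $\beta_i=\sum_{0\le j\le i/2}q^{4j-i}S_{i-2j}(x)$, $\alpha_1=R$, $\alpha_2=y$, $\alpha_3=R+\rho_0\rho_1$, and for $i\ge4$
\[
\alpha_i=\sum_{j=1}^{i-2}\rho_j\rho_{i-j}=
\begin{cases}\frac{i-2}{2}(\rho_0^2+\rho_1^2)&i\text{ even},\\ (i-2)\rho_0\rho_1&i\text{ odd}.\end{cases}
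\]
\end{theorem}

\section{The algorithm}\label{alg}

Consider a product $[u]*[v]$ of determinant $D$ that is not initial. We may exchange the factors, by taking the mirror image, and we may replace $v$ by $-v$. So we assume that $\dt uv=D>0$ and that
\begin{enumerate}
\item[(i)] $u$ is not primitive, or
\item[(ii)] $u$ and $v$ are primitive and $D\ge3$.
\end{enumerate}

\begin{lemma}\label{split}
We can write $u=e+f$ with $e,f\in\Z^2$ and $0<\dt ev\le D/2$, where $\epsilon=\dt ef$ is $0$ in case {\rm(i)} and $\pm1$ in case {\rm(ii)}.
\end{lemma}

\begin{proof}
In case (i), write $u=me$ with $m\ge2$. In case (ii), the Euclidean algorithm gives $e$ with $\dt eu=\pm1$. Adding $u$ to $e$ preserves this condition and adds $D$ to $\dt ev$. Thus we can arrange $|\dt ev|\le D/2$, and then $\dt ev\ge0$ by a change of sign. If $\dt ev$ were $0$, we would have $e=\pm v$ and $D=1$. In both cases put $f=u-e$.
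\end{proof}

In case (i) we have $[u]=[e]*[f]$, and in case (ii) we can solve \eqref{one} for $[u]$. Multiplying by $[v]$ gives the recursion
\begin{equation}\label{rec}
[u]*[v]=
\begin{cases}
[e]*\bigl([f]*[v]\bigr)&\text{in case (i)},\\[2pt]
q^{-\epsilon}\,[e]*\bigl([f]*[v]\bigr)-q^{-2\epsilon}\,[f-e]*[v]-q^{-\epsilon}R_u[v]&\text{in case (ii)}.
\end{cases}
\end{equation}
It is evaluated by expanding $[f]*[v]$ in the basis and multiplying each term by $[e]$.

Let $P(u_1,\dots,u_k)=\{\sum t_iu_i:-1\le t_i\le1\}$. An element of the skein algebra is \emph{supported} in a set $\Omega=-\Omega\subset\mathbb R^2$ if every $[w]$ occurring in its expansion has $w\in\Omega$.

\begin{theorem}\label{main}
Let $u,v\in\Z^2$ and $D=|\dt uv|$.
\begin{enumerate}
\item[(1)] Unless $[u]*[v]$ is initial, the recursion \eqref{rec} computes it from products of determinant less than $D$.
\item[(2)] The product $[u]*[v]$ is supported in the parallelogram $P(u,v)$.
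\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $D$. An initial product involves only the vectors $u\pm v$, $(u\pm v)/2$ and $0$, so it satisfies (2). Since (2) is unaffected by the order and signs of $u$ and $v$, it remains to consider cases (i) and (ii). Take $e,f$ from Lemma \ref{split} and put $r=\dt ev$.

The products $[f]*[v]$ and $[f-e]*[v]$ have determinants $D-r$ and $D-2r$, which lie in $[0,D)$. By induction, each $[w]$ occurring in $[f]*[v]$ has $w\in P(f,v)$, and therefore
\[
|\dt ew|\le|\dt ef|+|\dt ev|\le|\epsilon|+D/2<D,
\]
because $\epsilon=0$ or $D\ge3$. This proves (1).

The induction hypothesis now applies to all the products used in \eqref{rec}. They are supported in the sets $P(e,w)$ with $w\in P(f,v)$, and in $P(f-e,v)$. These sets and the vector $v$ lie in $P(e,f,v)$, so $[u]*[v]$ is supported in $P(e,f,v)$. In case (i) this set is $P(u,v)$, and we are done. In case (ii) we conclude that each $[z]$ occurring in $[u]*[v]$ satisfies
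\[
|\dt zv|\le\dt ev+\dt fv=D.
\]
The pair $(v,-u)$ also falls under case (ii), and $[v]*[u]$ contains the same basis elements as its mirror image $[u]*[v]$. The same argument therefore gives $|\dt zu|\le D$. For $z=su+tv$, the two inequalities say that $|s|\le1$ and $|t|\le1$. This proves (2).
\end{proof}

Taking $u=(d,n)$ and $v=(0,k)$ in part (1) gives Theorems 4.5 and 4.6 of \cite{BMPSW}. By $K$-bilinearity, any two elements of the algebra can be multiplied in this way. It is also clear from \eqref{rec} and Lemma \ref{initial} that all structure constants lie in the subring generated by $q^{\pm1}$, $y$ and the three elements $R_u$.

\begin{example}
For $u=(n,1)$ and $v=(0,1)$ with $n\ge3$, the family treated separately in \cite{BMPSW}, Lemma \ref{split} gives $e=(1,0)$ and $f=(n-1,1)$. Then
\[
[n,1]*[0,1]=q^{-1}[1,0]*\bigl([n-1,1]*[0,1]\bigr)-q^{-2}[n-2,1]*[0,1]-q^{-1}R_{(n,1)}[0,1],
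\]
and every multiplication by $[1,0]$ that occurs has determinant at most $2$.
\end{example}

\begin{remark}
On the one-holed torus with boundary curve $\partial$, formulas \eqref{one} and \eqref{two} hold with $q=A$, $R_u=0$ and $y=\partial+A^2+A^{-2}$ \cite[Section 2]{BP}. Hence Theorem \ref{main} and its proof apply to that surface as well.
\end{remark}

\subsection{Complexity}

Straight representatives of a product of determinant $D$ cross $2D$ times, since their preimages in the torus $\mathbb R^2/2\Z^2$ cross $4D$ times. Direct resolution thus involves $4^D$ states. If intermediate products are stored up to symmetry, as in \cite{WW} for the one-holed torus, the recursion is much cheaper.

\begin{corollary}
A product $[u]*[v]$ of determinant $D\ge1$ can be computed with $O(D^4)$ additions and multiplications in $K$. The total running time is polynomial in $D$ and the binary length of $u$ and $v$.
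\end{corollary}

\begin{proof}
Given two independent vectors, the Euclidean algorithm finds a matrix in $SL(2,\Z)$ taking them, up to sign, to $(d,n)$ and $(0,k)$ with $0\le n<d$ and $k\ge1$. There are $\sum_{d\le D}d\lfloor D/d\rfloor\le D^2$ such pairs with $dk\le D$. Tabulate their products in order of increasing $dk$. By Theorem \ref{main}(1), each product needed for a new entry either has determinant $0$ or is obtained from an earlier entry by relabeling the multicurves and permuting the $a_p$.

For $u',v'$ of determinant $D'$ with $1\le D'\le D$, each of the $D'$ cosets of $\Z u'+\Z v'$ in $\Z^2$ meets $P(u',v')$ in at most $9$ points. By Theorem \ref{main}(2), every entry has at most $9D$ terms. So one use of \eqref{rec} costs $O(D^2)$ operations in $K$, and the table costs $O(D^4)$.

Finally, each entry is a sum over at most $4^D$ Kauffman states, each with at most $4D$ circles. Its coefficients are therefore Laurent polynomials in the five variables $A,a_p$, with exponents of size $O(D)$ and integer coefficients of $O(D)$ bits. Up to powers of $q$, the intermediate results are sums of $O(D)$ products of two such polynomials, so each operation takes polynomial time.
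\end{proof}

Since \eqref{rec} involves subtraction, this method does not recover the positivity theorem of \cite{Bou}.

\section*{Appendix: Proof of Theorem \ref{closed}}

The idea is to compare $c_n*c_0$ with $q^2c_{n-1}*c_1$. The terms $[n,2]_T$ cancel in the difference, and what remains obeys a simple linear recurrence.

For a sequence $h$ in the skein algebra, let $(Lh)_n=h_n-q^{-1}x*h_{n-1}+q^{-2}h_{n-2}$. Formula \eqref{one} says that $(Lc)_n=-q^{-1}\rho_n$. Put $t_n=q^{-n}T_n(x)$, with $T_{-1}=x$, so that $Lt=0$. For $n\ge1$, define
\begin{gather*}
\Sigma_n=\sum_{i=1}^{n-1}\rho_ic_{n-i},\qquad
\gamma_n=\sum_{i=0}^{n-1}\alpha_{n-i}q^{-i}S_i(x),\\
\Delta_n=c_n*c_0-q^2c_{n-1}*c_1-\bigl(t_n-q^2t_{n-2}+q\Sigma_n+\gamma_n\bigr).
\end{gather*}
We claim that $\Delta_n=0$ for $n\ge2$. Formula \eqref{one} gives $\Delta_1=-q^2R$, and \eqref{two} with $e=(1,1)$, $f=(-1,0)$ gives $\Delta_2=0$. For $n\ge3$, let $\sigma_n=\sum_{i=1}^{n-2}\rho_i\rho_{n-i}$. Applying $L$ term by term, we find
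\[
(L\gamma)_n=\alpha_n,\qquad
(L\Sigma)_n=\rho_{n-1}c_1-q^{-2}\rho_nc_0-q^{-1}\sigma_n,
\]
and hence
\[
(L\Delta)_n=-q^{-1}\rho_nc_0+q\rho_{n-1}c_1-q(L\Sigma)_n-\alpha_n=\sigma_n-\alpha_n.
\]
This equals $-R$ for $n=3$ and $0$ for $n\ge4$. Thus $\Delta_3=-R-q^{-2}\Delta_1=0$, and the claim follows by induction.

Now let $\tau$ be the automorphism induced by $(d,m)\mapsto(d+m,m)$. It fixes $x$ and every $\alpha_i$, and it sends $c_i$ to $c_{i+1}$, $\rho_i$ to $\rho_{i+1}$, and $[n-2,2]_T$ to $[n,2]_T$. Since $c_{n-1}*c_1=\tau(c_{n-2}*c_0)$, the claim says that $h_n=c_n*c_0$ satisfies
\[
h_n-q^2\tau(h_{n-2})=t_n-q^2t_{n-2}+q\Sigma_n+\gamma_n\qquad(n\ge2).
\]
The right-hand side of the formula in Theorem \ref{closed} satisfies the same recurrence, because
\[
\{m\}-q^2\{m-1\}=1\quad\text{and}\quad\beta_i-q^2\beta_{i-2}=q^{-i}S_i(x),
\]
where $\beta_{-1}=\beta_{-2}=0$. The two sides agree for $n=0$, since $c_0*c_0=[0,2]_T+2$, and for $n=1$ by \eqref{one}. They therefore agree for all $n\ge0$.\qed

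\end{document}
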